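\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Xf}{\mathfrak{X}}
\newcommand{\hf}{\mathfrak{h}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LG}{{}^LG}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\tY}{\widetilde{Y}}

\title{The smooth components of the moduli space of L-parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

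\begin{document}
\maketitle

\begin{abstract}
We decide which irreducible components of the moduli space of L-parameters are smooth over $\bar{\Z}_l$, and which are smooth over $\bar{\Q}_l$. The result holds for every L-group, every inertial type and every prime $l\neq p$, and the criterion is a finite check on a maximal torus. For unipotent parameters of split groups it removes the considerateness hypothesis from a theorem of Funck and gives the exact condition on $q$ modulo $l$.
\end{abstract}

\tableofcontents

\section{Introduction and overview}

Let $F$ be a non-archimedean local field whose residue field has order $q$ and characteristic $p$. Write $W_F$ and $I_F$ for its Weil and inertia groups. Let $\LG=G\rtimes Q$ be the L-group of a connected reductive group over $F$, so that $G$ is the dual group and $Q$ is a finite quotient of $W_F$. Fix a prime $l\neq p$ and put $L=\bar{\Q}_l$. Throughout, $\Oc$ is either $\bar{\Z}_l$ or $L$, its residue field is $k$, and a bar denotes reduction to $k$. We write $d\leq\infty$ for the order of $q$ in $k^\times$.

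The framed L-parameters $W_F\to\LG$ form a flat $\Oc$-scheme $\Xf$, constructed in \cite{DHKM}, \cite{Zhu20} and \cite{FS}. Its completed local rings are local Galois deformation rings, so a smooth irreducible component gives a formally smooth deformation condition at each of its points. Components always carry their reduced structure.

The closest earlier result concerns the case where $Q=1$ and $G$ has simple adjoint group, with Coxeter number $h$. For a nilpotent orbit $C$, let $X_C$ be the closure of the locus in $\Xf_L$ where inertia acts unipotently with monodromy in $C$. Extending work of Bellovin \cite{Bel}, Funck \cite[Theorem 1.2]{Fun} proved that if $q$ is \emph{considerate}, meaning $d>h$, then $X_C$ is smooth exactly when $C$ is zero or distinguished. He works in the scheme $S_G$ of pairs $(\Phi,N)$ with $N$ nilpotent and $\Ad(\Phi)N=qN$, which the exponential embeds in $\Xf$ when $l>h$.

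That theorem leaves three questions open. The first, asked in \cite[Section 3.2]{Fun}, is what happens when $q$ is not considerate. The second is which individual components are smooth, since $X_C$ is often reducible. The third is what happens for other inertial types and for non-split groups.

There are partial answers. The components themselves are listed by Shotton in \cite{Sh2}. For $\GL_2$ the deformation rings are computed in \cite{Sh1}, and for $\GL_n$ certain discrete series conditions are shown to be formally smooth in \cite[Section 2.4.5]{CHT}. The Steinberg component of $\GL_3$ with $q\equiv1$ is studied in \cite{FuS}. In characteristic zero, the components through discrete parameters are described in \cite[Section 2]{Zhu25}, and we regard their smoothness as known. The papers \cite{BCT}, \cite{Sh2} and \cite{Cot} study the different question of the geometry near particular residual points.

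We answer all three questions. Let $v:W_F\to\Z$ send arithmetic Frobenius to $1$, and fix $\sqrt q\in\Oc$. Consider an L-homomorphism $\psi:W_F\times\SL_2\to\LG(L)$ which is algebraic on $\SL_2$ and factors through a finite Galois group on $W_F$. Put
\[\lambda(x)=\psi\left(\begin{smallmatrix}x&0\\0&x^{-1}\end{smallmatrix}\right),\qquad N=d\psi\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right),\qquad r(\gamma)=\psi(\gamma)\lambda(\sqrt q)^{v(\gamma)}.\]
Let $S$ be a maximal torus of $Z_G(\psi)$, and for $z\in S$ put $r_z(\gamma)=z^{v(\gamma)}r(\gamma)$. Let $X_\psi\subseteq\Xf$ be the closure of the set of conjugates of the Weil-Deligne representations $(r_z,N)$. The $X_\psi$ are exactly the irreducible components of $\Xf$.

In Section 2 we conjugate $\psi$ so that the following objects are defined over $\Oc$.
\begin{itemize}
\item $H=Z_G(\psi(J))$. Here $J=I_F$ if $\Oc=L$, and $J$ is the kernel of the tame character $I_F\to\Z_l$ if $\Oc=\bar{\Z}_l$.
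\item $T_0$ is a maximal torus of $Z_G(r)_L$ containing $S$ and the image of $\lambda$, and $T\supseteq T_0$ is an $r$-stable maximal torus of $H^\circ$. Put $\Omega=N_H(T)/T$.
\item For a root $\alpha$ of $(H^\circ,T)$, its stabiliser $W_\alpha\subseteq W_F$ acts through $r$ on the root line by a character $\chi_\alpha$.
\item $A\subseteq\Xf$ is the image of $T\times S$ under $(t,z)\mapsto tr_zt^{-1}$. It is a translate of a torus.
\end{itemize}
Section 3 proves our main result.

\begin{theorem}\label{thm:main}
The component $X_\psi$ is smooth over $\Oc$ if and only if the following three conditions hold.
\begin{enumerate}[(i)]
\item No root of $(H^\circ,T)$ is trivial on $T_0$.
\item The character $\chi_\alpha$ is unramified whenever $\alpha$ is non-trivial on $S$.
\item For every $w\in\Omega$, the $\Oc$-schemes $wA$ and $A$ are equal or disjoint.
\end{enumerate}
Conditions (i) and (ii) are automatic if $\Oc=L$, or if $l$ does not divide $|\psi(I_F)|$.
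\end{theorem}

Two ideas in the proof go back to \cite{Fun}. A smooth component should be a homogeneous bundle, and a reflection fixing Frobenius should detect a singularity. We obtain the necessary conditions from the smoothness of torus fixed loci. For sufficiency we use flat, possibly non-smooth, stabilisers and a cohomological substitute for the exponential. This is why small primes cause no difficulty.

In Section 4 we return to Funck's setting.

\begin{theorem}\label{thm:unip}
Suppose that $Q=1$ and that $G$ has simple adjoint group, Weyl group $W$ and maximal central torus $Z$. For $\psi$ trivial on $I_F$ with $N\neq0$, let $t_\psi\in(T/Z)(\Oc)$ be the image of Frobenius under $r$.
\begin{enumerate}
\item $X_\psi$ is smooth if and only if $\psi$ is discrete (that is, $S=Z$) and $t_\psi$ and $\bar t_\psi$ have the same stabiliser in $W$.
\item For $C\neq0$, the scheme $X_C$ is smooth if and only if $C$ is distinguished and reduction is injective on the finite set $\bigcup_{\psi:\,N\in C}Wt_\psi$.
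\item If $d>h$, reduction is injective on $\bigcup_{\psi\text{ discrete}}Wt_\psi$.
\end{enumerate}
\end{theorem}

Parts 2 and 3 recover Funck's theorem over $\Oc$. For the regular orbit we find that $X_C$ is smooth exactly when $d>h$, or $d=h$ and $G$ has type $\mathsf G_2$, $\mathsf F_4$ or $\mathsf E_8$. We also give the exact condition on $d$ for every orbit of a symplectic or special orthogonal group, and we list the smooth components of every inertial type for $\GL_n$.

Funck also allows a base field of positive characteristic. Section 5 describes the smooth components of $S_G$ over any algebraically closed field of characteristic different from $2$, for arbitrary $q$. We do not classify the smooth reduced components of $\Xf_{\bar{\mathbb F}_l}$ for general L-groups.

\section{Components and their tori}

Each of our constructions over $\bar{\Z}_l$ descends to the ring of integers of a finite extension of $\Q_l$. We use this tacitly when quoting results about Noetherian schemes. The \emph{flat closure} of a subscheme of a generic fibre is its schematic closure over $\Oc$. We write $g\cdot x$ or $g(x)$ for conjugation.

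Choose a Frobenius lift $\Fr$ and a generator $s$ of a pro-$l$ Sylow subgroup of $I_F$ with $\Fr\,s\,\Fr^{-1}=s^q$. We use three known results.

\begin{enumerate}[(F1)]
\item (\cite[Section 4 and Appendix A]{DHKM}.) The scheme $\Xf$ is flat of pure relative dimension $\dim G$, and $\Xf_L$ is the space of Weil-Deligne representations. Every $G(L)$-class of L-homomorphisms $J\to\LG(L)$ with open kernel has an $\Oc$-valued member $\phi$, unique up to $G(\Oc)$-conjugacy. Its centraliser $H$ is smooth, with split reductive identity component and finite constant component group. Let $\Xf_\phi$ be the locus of parameters restricting to $\phi$, where for $\Oc=L$ we restrict the Weil-Deligne representation. Then $G\times^H\Xf_\phi\to\Xf$ is an open and closed immersion.

\item (\cite[Sections 7 and 8]{St}, \cite[1.15 and 1.33]{DM}.) Let $\theta$ be an automorphism of a connected linear algebraic group $D$ over an algebraically closed field. Then $\theta$ preserves a Borel subgroup $B_D$, and each element of $D\theta$ is $D$-conjugate into $B_D\theta$. Now let $D$ be reductive. If $\theta$ is semisimple, the centraliser in $D$ of a maximal torus of $D^\theta$ is a maximal torus. If the characteristic is $l$, and $\theta$ has $l$-power order and preserves a Borel pair, then each Borel subgroup of $(D^\theta)^\circ_{\rm red}$ lies in exactly one $\theta$-stable Borel subgroup of $D$.

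\item (\cite[A.8.10]{CGP}.) The fixed scheme of a torus acting on a smooth separated scheme is smooth. Its tangent spaces are the zero weight spaces.
\end{enumerate}

Evaluation at $(\Fr,s)$ makes $\Xf_\phi$ a closed subscheme of $\LG\times\LG$, whose points $(\Phi',\sigma')$ satisfy
\begin{equation}\label{eq:rel}
\Phi'\sigma'\Phi'^{-1}=\sigma'^q.
\end{equation}
A Weil-Deligne representation $(r',N')$ corresponds to $(r'(\Fr),\exp(N')r'(s))$. We write $\Phi=r(\Fr)$ and $\sigma=r(s)$, and we identify $r_z$ with the point $(z\Phi,\sigma)$.

The next statement is a form of the description of components in \cite[Section 2.3]{Sh2}.

\begin{prop}\label{prop:comp}
The irreducible components of $\Xf$ are the $X_\psi$.
\end{prop}
\begin{proof}
By flatness we may work over $L$. On a connected component of $\Xf_L$, the pair $(\tau,N)$ formed by the inertial type and the monodromy takes finitely many values up to conjugacy. Put $D_N=Z_G(\tau,N)^\circ$. The possible values of Frobenius form finitely many cosets $D_N\Phi$. The $G$-saturation of each is irreducible of dimension $\dim G$, so the closures of these saturations are the components.

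Extend $N$ to a homomorphism $\SL_2\to Z_G(\tau)$. By Kostant's conjugacy theorem we can move $\Phi$ within $D_N\Phi$ so that $\Phi\lambda(\sqrt q)^{-1}$ centralises this homomorphism. We can also give it finite order, since every connected component of a linear algebraic group contains a torsion element. This element is then $\psi(\Fr)$ for some $\psi$. Conversely, each $\psi$ gives such a coset.

It remains to show that the $D_N$-conjugates of $S\Phi$ are dense in $D_N\Phi$. The eigenvalues of $\Phi$ in $\lambda$-weight $n$ are roots of unity times $q^{n/2}$, so $\Lie(D_N)^\Phi=\Lie\,Z_G(\psi)$. Hence $\Lie(D_N)^{z\Phi}=\Lie(S)$ for general $z\in S$. As $z\Phi$ is semisimple, conjugation $D_N\times S\Phi\to D_N\Phi$ has surjective differential at $(1,z\Phi)$.
\end{proof}

Now fix $\psi$. Put $D=Z_G(r(I_F))_L^\circ$ and $T_D=Z_D(T_0)$, and define $T=Z_{H^\circ}(T_D)$. By (F2), $T_D$ and $T$ are maximal tori of $D$ and $H^\circ_L$. Both are normalised by $r$ and by $\psi(W_F)$, and $T_0$ is the largest subtorus of $T$ fixed by $W_F$. If $\psi(I_F)=\psi(J)$, then $D=H^\circ_L$ and inertia acts trivially on $H$. This proves the last sentence of Theorem \ref{thm:main}.

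\begin{lemma}
After conjugating $\psi$, we may assume that $\psi(W_F)\subseteq\LG(\Oc)$ and that $T$ extends to a split maximal torus of $H^\circ$.
\end{lemma}
\begin{proof}
By (F1) we may assume that $\phi=\psi|_J$ is integral. Conjugating by $H^\circ(L)$, we may assume that $T$ extends. The uniqueness in (F1) shows that each coset $H(L)\psi(\gamma)$ contains an $\Oc$-point. So does $T(L)\psi(\gamma)$, because maximal tori of $H^\circ$ are conjugate over $\Oc$ and the elements of $\Omega$ have integral representatives. The failure of $\psi|_{W_F}$ to be integral is therefore a cocycle of a finite group with values in $T(L)/T(\Oc)$. This group is uniquely divisible, so a $T(L)$-conjugate of $\psi|_{W_F}$ is integral.
\end{proof}

We keep this normalisation. Then $S$, $T_0$, $\lambda$ and $r$ are defined over $\Oc$, and $A\subseteq T\Phi\times T\sigma$ is a translate of a subtorus of $T\times T$. Put $Y=X_\psi\cap\Xf_\phi$. By (F1) we have $X_\psi=G\times^HY$. Thus $Y$ is flat and reduced, and it is smooth if and only if $X_\psi$ is. Contracting $N$ to $0$ by $\lambda$ shows that $A\subseteq Y$.

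\subsection{Three lemmas}

\begin{lemma}\label{lem:ss}
A point of $Y(L)$ with both coordinates semisimple is $H(L)$-conjugate to some $r_z$.
\end{lemma}
\begin{proof}
By (F1) over $L$, the point is conjugate to $(\Phi',\sigma)$ with $\Phi'$ in the closure of $D\cdot(S\Phi)$. Let $T_DU_D$ be a $\Phi$-stable Borel subgroup of $D$. The set of products $u\,tz\Phi t^{-1}$, with $u\in U_D$, $t\in T_D$ and $z\in S$, is closed and stable under this Borel subgroup. Its $D$-saturation is therefore closed, and contains $\Phi'$. Finally, a semisimple element of $U_D\,tz\Phi t^{-1}$ is $U_D$-conjugate to $tz\Phi t^{-1}$.
\end{proof}

We give $X_*(T)_\Q$ the trace form of a faithful representation of $\LG_L$. It is positive definite and invariant under $\Omega$ and $W_F$.

\begin{lemma}\label{lem:stab}
If $w\in\Omega$ and $wA=A$, then $wS=S$ and $w\lambda=\lambda$.
\end{lemma}
\begin{proof}
Choose $m>0$ with $\psi(\Fr)^m=1$. The equivariant map $(\Phi',\sigma')\mapsto\Phi'^m$ sends $A(L)$ onto $S(L)\lambda(\sqrt q)^m$. Hence $wS=S$. As $q$ has infinite order in $L$, we also get $w\lambda-\lambda\in X_*(S)$. Now $\lambda$ is orthogonal to $X_*(S)$, because its derivative is a commutator in an $\mathfrak{sl}_2$ centralised by $S$. So $|w\lambda|^2=|\lambda|^2+|w\lambda-\lambda|^2$, which forces $w\lambda=\lambda$.
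\end{proof}

\begin{lemma}\label{lem:unip}
Let $R\supseteq\Oc$ be a valuation ring with fraction field $\K$. Let $\Gamma$ be a group of $\Oc$-automorphisms of $H^\circ$ preserving a Borel pair $(B,T)$. Let $U'\subseteq B$ be the unipotent subgroup attached to a closed, $\Gamma$-stable set of positive roots. Suppose that the stabiliser of each of these roots acts on its root line by a character which is either trivial or has non-trivial reduction.

If $u\in U'(\K)$ and the coset $U'(R)u$ is fixed by $\Gamma$, then $u\in U'(R)\,U'(\K)^\Gamma$.
\end{lemma}
\begin{proof}
We may multiply $u$ on the left by $U'(R)$ and on the right by $U'(\K)^\Gamma$. Suppose that $u$ involves only roots of height at least $n$. Its part of height $n$ gives an invariant vector in a sum of $\Gamma$-modules induced from modules $(\K/R)(\chi)$. Such a module has no invariants if $\bar\chi\neq1$. If $\chi=1$, its invariants lift to invariants over $\K$. So the part of height $n$ is the sum of an integral vector and a fixed vector. The latter exponentiates to an element of $U'(\K)^\Gamma$. We can therefore remove the part of height $n$ and continue by induction.
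\end{proof}

\section{Smoothness results for $X_\psi$}

\subsection{Root characters}\label{sec:roots}

Assume condition (i) in this subsection. Let $\Pi$ be the root system of $(H^\circ,T)$ and $\hf=\Lie(H)$. Choose a regular $\mu\in X_*(T_0)$ which is positive on every root on which $\lambda$ is positive. It defines a $W_F$-stable Borel subgroup $B=TU$, with opposite $TU^-$.

We recall some facts on the relative roots of a quasi-split group \cite[Section 4.1]{BT}. The $W_F$-orbit $[\alpha]$ of a root consists of all roots with the same restriction $a$ to $T_0$. So the weight space $\hf_a$ is $\mathrm{Ind}_{W_\alpha}^{W_F}\chi_\alpha$. The set $[\alpha]$ is a base of a closed subsystem of type $\mathsf A_1^m$ or $\mathsf A_2^m$. The second case occurs only when $\alpha$ lies in a component of type $\mathsf A_{2n}$ whose stabiliser acts through the diagram involution and moves $\alpha$. The longest element $w_a$ of this subsystem acts on $X_*(T_0)_\Q$ as the orthogonal reflection in $\ker a$.

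Let $\omega=q^v$, and let $q_\alpha$ be its value on a Frobenius element of $W_\alpha$. The restriction of $\chi_\alpha$ to inertia has $l$-power order and is killed by $q_\alpha-1$. Hence
\begin{equation}\label{eq:ram}
\bar\chi_\alpha\text{ is always unramified, and }\chi_\alpha\text{ is unramified unless }\bar q_\alpha=1.
\end{equation}
At the point $r_z$ the root character becomes $\chi^z_\alpha=\chi_\alpha\,\alpha(z)^v$.

Linearising conjugation and the relation \eqref{eq:rel} at $r_z$ gives a complex $\hf_a\xrightarrow{\partial^0}\hf_a^2\xrightarrow{\partial^1}\hf_a$, where
\begin{align*}
\partial^0x&=\big((1-z\Phi)x,\ (1-\sigma)x\big),\\
\partial^1(x,y)&=(1-\sigma^q)x+(z\Phi-1-\sigma-\dots-\sigma^{q-1})y.
\end{align*}
The kernel of $\partial^0$ is the space of invariants of $\hf_a$. As $\sigma$ acts with $l$-power order, the cokernel of $\partial^1$ is the space of coinvariants of $\hf_a\otimes\omega^{-1}$. So at a field-valued point $z$,
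\begin{equation}\label{eq:coh}
\dim\ker\partial^0=\begin{cases}1&\chi^z_\alpha=1,\\0&\text{otherwise,}\end{cases}\qquad
\dim\mathrm{coker}\,\partial^1=\begin{cases}1&\chi^z_\alpha=\omega,\\0&\text{otherwise.}\end{cases}
\end{equation}

Let $\Pi_1$ be the set of roots trivial on $S$, and let $\Pi_2=\Pi\setminus\Pi_1$.

\begin{lemma}\label{lem:refl}
Assume (i) and (iii).
\begin{enumerate}[(a)]
\item If $\alpha\in\Pi_2$, or if $\bar\chi_\alpha=1$, then $w_aA=A$ and $\langle\alpha,\lambda\rangle=0$.
\item $\Pi_1$ and $\Pi_2$ are unions of irreducible components of $\Pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
In either case of (a), \eqref{eq:ram} gives $z\in S(k)$ with $\chi^z_\alpha=1$. We can then choose root vectors over $k$, indexed by $[\alpha]$, which $r_z$ permutes. The Tits representative of $w_a$ for this pinning fixes $r_z$. So $w_aA$ meets $A$, and $w_aA=A$ by (iii). Lemma \ref{lem:stab} gives $w_a\lambda=\lambda$, which proves (a).

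Let $\alpha\in\Pi_2$ and $\beta\in\Pi_1$, with restrictions $a$ and $b$. The reflection $w_a$ preserves $X_*(S)_\Q$, which is not contained in $\ker a$. So $X_*(S)_\Q$ contains the normal vector to $\ker a$, and $(a,b)=0$. If $\alpha\pm\beta$ were a root, it would lie in $\Pi_2$, so $(a\pm b,b)=0$ too. Then $b=0$, contrary to (i). This proves (b).
\end{proof}

\begin{lemma}\label{lem:nojump}
Assume (i) and (iii).
\begin{enumerate}[(a)]
\item If $\alpha\in\Pi_1$ and $\bar\chi_\alpha=1$, then $\chi_\alpha=1$.
\item If $n=\langle\alpha,\lambda\rangle$ is positive and different from $2$, then $\bar\chi_\alpha\neq\bar\omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We may assume that $\Oc=\bar{\Z}_l$. Let $\Pi'\subseteq\Pi_1$ be the irreducible component containing $\alpha$. Some root $\beta\in\Pi'$ occurs in $N$. Otherwise the sum of the positive coroots in the $W_F$-translates of $\Pi'$ would centralise $\psi$ and commute with $S$. It would then lie in $X_*(S)$, contrary to $\Pi'\subseteq\Pi_1$.

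We have $\chi_\beta=\omega$ and $\langle\beta,\lambda\rangle=2$, so $\bar q_\beta\neq1$ by Lemma \ref{lem:refl}(a). In particular $l\neq2$, and it is enough to show that $\chi_\alpha^2=1$.

The characters attached to roots in $\Pi_1$ are constant on $A$. Since $w_aA=A$, we get $\chi_\alpha=\chi_{w_a\alpha}=\chi_{-w_a\alpha}^{-1}$, where $-w_a\alpha\in[\alpha]$. This gives $\chi_\alpha^2=1$ if $-w_a\alpha=\alpha$, and also if $\chi_\alpha$ is unramified.

In the remaining case $\bar q_\alpha=1$ by \eqref{eq:ram}, and $\Pi'$ has type $\mathsf A_{2m}$. Its stabiliser $W'$ acts through the diagram involution, with kernel $W_\alpha$. Since $q_\beta\neq q_\alpha$, we must have $W_\beta=W'$ and $q_\alpha=q_\beta^2$. Thus $\bar q_\beta=-1$, and a Frobenius element $\gamma$ of $W'$ acts by the involution. Every fixed root of $\mathsf A_{2m}$ is a sum of two roots exchanged by the involution, so $\beta=\delta+\gamma\delta$. Applying $r(\gamma)$ to $[e_\delta,r(\gamma)e_\delta]$, where $e_\delta$ is a root vector, gives
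\[q_\beta=\chi_\beta(\gamma)=-\chi_\delta(\gamma^2).\]
Hence $\bar\chi_\delta=1$, while $\langle\delta,\lambda\rangle=1$. This contradicts Lemma \ref{lem:refl}(a).

(b) Suppose that $\bar\chi_\alpha=\bar\omega$. By Lemma \ref{lem:refl}(a) we have $\bar q_\alpha\neq1$, so $\chi_\alpha$ is unramified. Thus $\chi_\alpha\omega^{-1}$ extends to an unramified character $\eta$ of $W_F$ with $\bar\eta=1$, and $\eta\omega$ occurs in $\hf_{a,L}$. The lowering operator of $\mathfrak{sl}_2$ is injective in positive weight, so $\eta$ occurs in $\lambda$-weight $n-2\neq0$. By Frobenius reciprocity, some root $\beta$ of that weight has $\chi_\beta=\eta|_{W_\beta}$. This again contradicts Lemma \ref{lem:refl}(a).
\end{proof}

\subsection{The smoothness result}

Assume (i), (ii) and (iii). We will present $Y$ as a homogeneous bundle with a smooth fibre.

Let $H_1$ be the normal semisimple subgroup of $H^\circ$ with roots $\Pi_1$. Let $U_\lambda$, $U_1$ and $U_2$ be the subgroups of $U$ attached respectively to the roots of positive $\lambda$-weight, the positive roots in $\Pi_1$ of weight $0$, and the positive roots in $\Pi_2$. By Lemma \ref{lem:refl},
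\[U=(U_1\times U_2)\ltimes U_\lambda,\qquad U_\lambda\subseteq H_1,\qquad \psi(\SL_2)\subseteq H_1(L).\]
Let $K$ be the flat closure of the identity component of the centraliser of $H_1$ and $\sigma$ in $H_L$. It contains $S$, centralises $\lambda$, and is normalised by $\Phi$. Let $E$ be the flat closure of the scheme of pairs $(u,u')\in U_{\lambda,L}^2$ such that $(u\Phi,u'\sigma)$ satisfies \eqref{eq:rel}.

\begin{lemma}\label{lem:KE}
The group $K$ is smooth and contains $U_2^\sigma$. For $\alpha\in\Pi_2$, the weight $a$ part of its Lie algebra is $\hf_a^\sigma$ in every fibre, and there are no other non-zero weights. The scheme $E$ is an affine space over $\Oc$.
\end{lemma}
\begin{proof}
No two roots in one $\sigma$-orbit in $\Pi_2$ add up to a root $\beta$. Indeed, they would form a base of an $\mathsf A_2$, and so be exchanged by some $\sigma^j$. Calling one of them $\alpha$, we would get $\chi_\beta(s^j)=-\chi_\alpha(s^{2j})$, contrary to (ii).

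Thus the root groups in a $\sigma$-orbit commute, and by (ii) they have coordinates which $\sigma$ permutes. It follows that $U_2^\sigma$ and $(U_2^-)^\sigma$ are affine spaces. The connected group $K_L$ is normalised by $\mu$, so it meets the big cell $U^-TU$ in $(U_2^-)^\sigma T_KU_2^\sigma$, where $T_K=K_L\cap T$ is a torus \cite[2.1.8]{CGP}. This product extends to a smooth closed subscheme of the big cell over $\Oc$. So the flat group $K$ is smooth along the identity, hence smooth, with the stated Lie algebra.

Filter $U_\lambda$ by $\lambda$-weight, with graded pieces $\hf(n)$. Let $\mathcal E_n$ be the $\Oc$-scheme of solutions $(u,u')$ modulo weights greater than $n$. By \eqref{eq:coh} and Lemmas \ref{lem:refl}(a) and \ref{lem:nojump}(b), the complex
\[0\to\hf(n)\to\hf(n)^2\to\hf(n)\to0\]
is exact over $k$ for $n=1$ and for $n\geq3$. It is therefore split exact over $\Oc$.

The case $n=1$ gives $\mathcal E_1\cong\hf(1)$ through $\partial^0$. Conjugating by a section $\hf(1)\to U_\lambda$ then identifies $\mathcal E_2$ with the product of $\hf(1)$ and the kernel of $\partial^1$ on $\hf(2)^2$. The flat closure of the generic fibre of this kernel is the affine space attached to a direct summand of $\hf(2)^2$. For $n\geq3$, the map $\mathcal E_n\to\mathcal E_{n-1}$ is a torsor under a vector group, since $\partial^1$ is surjective. Flat closure commutes with flat pullback, so $E$ is an affine space.
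\end{proof}

Define a smooth closed subscheme of $H\Phi\times H\sigma$ by
\[P=\{(xu\Phi,\ u'\sigma):x\in K,\ (u,u')\in E\}\cong K\times E.\]
Its points satisfy \eqref{eq:rel}, since $K$ commutes with $U_\lambda$ and $\sigma$. Its $L$-points are parameters, since the semisimple part of $u'\sigma$ is $U_\lambda$-conjugate to $\sigma$. The variety $P_L$ is irreducible and contains every $(r_z,N)$. As $X_\psi$ is an irreducible component, it follows that $P\subseteq Y$.

Let $P^+\subseteq P$ be the closed subscheme where $x\in U_2^\sigma S$. The last paragraph of the proof of Proposition \ref{prop:comp}, applied to $K_L$, shows that $K\cdot P^+$ is dense in $P$.

Let $M$ be the flat closure of the stabiliser of $P_L$ in $H_L$. It is a flat closed subgroup of $H$ which acts on $P$. It contains $K$ and $U_\lambda$. Moreover, directly from the definitions,
\begin{equation}\label{eq:M}
\parbox{0.82\textwidth}{over a field containing $L$, the group $M$ contains every element of $H$ which normalises $H_1$, centralises $\lambda$, and sends $r$ to some $r_z$.}
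\end{equation}
In particular $T_0\subseteq M$.

The quotient $H/M$ is a separated scheme \cite[Th\'eor\`eme 4.C]{Ana}. Hence so is $\tY=H\times^MP$, which is closed in $H/M\times Y$. It is smooth, because it has the faithfully flat cover $H\times P$.

\begin{theorem}\label{thm:suff}
If (i), (ii) and (iii) hold, the map
\[f:\tY\to Y,\qquad[g,y]\mapsto g\cdot y\]
is an isomorphism. In particular $X_\psi\cong G\times^MP$ is smooth over $\Oc$.
\end{theorem}
\begin{proof}
We show that $f$ is proper, unramified and injective.

\begin{claim}\label{cl:val}
Let $R\supseteq\Oc$ be a valuation ring with algebraically closed fraction field $\K$. If $g\in H(\K)$, $y\in P^+(\K)$ and $g\cdot y\in Y(R)$, then $[g,y]=[g',y']$ for some $g'\in H(R)$ and $y'\in P^+(R)$.
\end{claim}
We may multiply $g$ on the left by $H(R)$. We may also move an element of $M(\K)$ from $g$ to $y$, provided that it preserves $P^+$. It is enough to reach $g=1$, since $P^+$ is closed.

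As $H/B$ is proper, we may assume that $g=ut$ with $u\in U(\K)$ and $t\in T(\K)$. Modulo $U$, the point $y$ is some $r_z$, and $t\cdot r_z\in A(R)$. The map $T(R)\times S(R)\to A(R)$ is onto, because $R^\times$ is divisible. So $t\cdot r_z=t'\cdot r_{z'}$ with $t'$ and $z'$ integral. By \eqref{eq:M}, $t'^{-1}t$ lies in $M(\K)$, and it preserves $P^+$. We are reduced to $g\in U(\K)$. After absorbing an element of $U_\lambda$, we have $g=u_1u_2$ with $u_i\in U_i(\K)$.

Reading $g\cdot y$ modulo $U_\lambda$ shows that
\[u_1\Phi(u_1)^{-1},\qquad u_1\sigma(u_1)^{-1},\qquad u_2\sigma(u_2)^{-1}\]
are integral. Lemma \ref{lem:unip} applies to $U_1$ with $\Gamma=r(W_F)$, by Lemma \ref{lem:nojump}(a). It applies to $U_2$ with $\Gamma=\langle\sigma\rangle$, by (ii). So we may assume that $r$ fixes $u_1$ and that $\sigma$ fixes $u_2$. Both elements then lie in $M(\K)$ and preserve $P^+$. This proves the claim.

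The map $(H\times P^+)_L\to\tY$ is dominant. So $f$ is proper, by Claim \ref{cl:val} and the valuative criterion \cite[Tag 0894]{Stacks}. Every point of $\tY$ is a specialisation of a generic point, so the claim also shows that $H\times P^+\to\tY$ is surjective. Let $\kappa$ be $k$ or $L$. Taking limits under $\mu$, we conclude that
\begin{equation}\label{eq:closed}
\text{every $H$-orbit closure in $\tY_\kappa$ contains a point $[1,r_z]$.}
\end{equation}

By \eqref{eq:M}, the map $(t,z)\mapsto[t,r_z]$ is invariant over $L$ under the kernel of $T\times S\to A$. That kernel is diagonalisable, hence flat, so the invariance holds over $\Oc$. We obtain $\iota:A\to\tY$ such that $f\circ\iota$ is the inclusion.

\begin{claim}\label{cl:tan}
For $z\in S(\kappa)$, the differential of $f_\kappa$ at $[1,r_z]$ is injective.
\end{claim}
The torus $T_0$ fixes $\iota(A)$ pointwise. So the relative tangent bundle of $\tY$ along $\iota(A)$ splits into weight bundles, of constant ranks $n_a$. It suffices to show that the image of $df_\kappa$ has dimension at least $n_a$ in weight $a$. This image contains $\partial^0(\hf)$ and the tangent spaces of $A$ and $P$. We compute $n_a$ at $[1,r]$ over $L$. There $M$ is smooth, and the tangent space is $(\hf\oplus T_rP)/\Lie(M)$.
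\begin{itemize}
\item In weight $0$, this space is spanned by $\Lie(T)\subseteq\hf$ and $\Lie(T_K)\subseteq T_rP$. Maximality of $S$ gives $\Lie(T_K)=\Lie(S)\oplus(1-\Phi)\Lie(T_K)$, and $T_K\subseteq M$. So the space is tangent to $\iota(A)$, and $n_0=\dim A_L$.
\item If $\alpha\in\Pi_2$, then $(T_rP)_a=\Lie(K)_a$ and $K\subseteq M$, so $n_a\leq\dim\hf_a$. The image contains $\hf_a^\sigma\oplus0$ by Lemma \ref{lem:KE}, and its second projection contains $(1-\sigma)\hf_a$. So it has dimension at least $\dim\hf_a$.
\item If $\langle\alpha,\lambda\rangle>0$, then $\hf_a\subseteq\Lie(M)$. So $n_a$ is the rank of the weight $a$ tangent bundle of the smooth scheme $P$ along the points $r_z$.
\item If $\alpha\in\Pi_1$ and $\langle\alpha,\lambda\rangle\leq0$, then $(T_rP)_a=0$. The $r$-invariants of $\hf_{a,L}$ have $\lambda$-weight $0$, so they lie in $\Lie(M)$ by \eqref{eq:M}. Hence $n_a$ is at most the rank of $\partial^0$ on $\hf_{a,L}$. This equals its rank over $\kappa$, by \eqref{eq:coh} and Lemma \ref{lem:nojump}(a).
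\end{itemize}
This proves the claim.

The ramification locus of $f_\kappa$ is closed and $H$-stable. It is empty by \eqref{eq:closed} and Claim \ref{cl:tan}. So $f_\kappa$ is finite and unramified.

\begin{claim}
The map $f_\kappa$ is injective.
\end{claim}
The complement of the diagonal in $\tY_\kappa\times_{Y_\kappa}\tY_\kappa$ is closed and $H$-stable. If it is not empty, it contains a closed orbit. Both projections of that orbit are closed, since $f_\kappa$ is finite. By \eqref{eq:closed}, the orbit contains a point $(\iota(y_1),g\iota(y_2))$ with $y_i\in A(\kappa)$ and $y_1=g\cdot y_2$.

By (i), $T_0$ is a maximal torus of the stabiliser of each $y_i$, and its connected centraliser is $T$. Hence $g=xn$, where $x$ lies in the connected stabiliser of $y_1$ and $n$ normalises $T$. Let $w\in\Omega$ be the class of $n$. Since $n\cdot y_2=y_1$, condition (iii) gives $wA=A$.

So $w$ has a representative in $H(\Oc)$ sending $r$ to some $r_z$. This representative lies in $M(\Oc)$, by Lemma \ref{lem:stab} and \eqref{eq:M}. It follows that $n$ preserves $\iota(A)$, so $n\iota(y_2)=\iota(y_1)$. Finally $x$ fixes $\iota(y_1)$, because a connected group acts trivially on the finite set $f_\kappa^{-1}(y_1)$. Our point therefore lies on the diagonal, a contradiction. This proves the claim.

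Thus $f$ is a closed immersion. Its image is dense and $Y$ is reduced, so it is an isomorphism.
\end{proof}

\subsection{The converse non-smoothness result}

\begin{theorem}\label{thm:nec}
If $X_\psi$ is smooth over $\Oc$, then (i), (ii) and (iii) hold.
\end{theorem}
\begin{proof}
We first prove (i), for which we may take $\Oc=\bar{\Z}_l$. Consider $(\bar\Phi,\bar\sigma)\in Y(k)$. The element $\bar\sigma$ has $l$-power order. It preserves the Borel pair of $H^\circ_k$ given by a regular cocharacter of $T_D$. The element $\bar\Phi$ normalises $\langle\bar\sigma\rangle$. So by (F2) it preserves a Borel subgroup of the connected fixed group of $\bar\sigma$, and hence the unique $\bar\sigma$-stable Borel subgroup of $H_k^\circ$ containing it.

After conjugating, we have a point of $Y(k)$ whose coordinates normalise a Borel subgroup containing $T$. Let $\mu'$ be the sum of the corresponding positive coroots. The limit of this point under $\mu'$ exists, so $Y^{\mu'}(k)$ is not empty. By (F3) and Hensel's lemma, $Y^{\mu'}(\Oc)$ is not empty.

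A point of $Y^{\mu'}(L)$ has semisimple coordinates, since a power of each lies in $T$. By Lemma \ref{lem:ss}, some $r_z$ is therefore centralised by a regular cocharacter of $H^\circ$. Now $T_0$ is a maximal torus of $Z_G(r_z)$, because a larger torus would commute with $z$ and hence with $r$. So $T_0$ contains a regular cocharacter, which is (i).

Next we prove (iii). By (i), the scheme $Y'=Y\cap(T\Phi\times T\sigma)$ is open and closed in $Y^{T_0}$. It is therefore smooth. By Lemma \ref{lem:ss}, each $y\in Y'(L)$ is conjugate to some $r_z$. The torus $T_0$ is maximal in the stabilisers of both points, so the conjugating element can be taken in $N_H(T)$. Thus $Y'_L\subseteq\bigcup_wwA$. Any $wA$ which meets $Y'$ is contained in it, since $wA$ lies in a single coset of $T\times T$. The translates contained in $Y'$ all have the same dimension, so they are its irreducible components. Distinct components of a smooth scheme are disjoint, which gives (iii).

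Finally we prove (ii). Let $\alpha\in\Pi_2$. Pull back the relative tangent bundle of $Y$ to $S$ along $z\mapsto r_z$, and let $\mathcal T_a$ be its weight $a$ part. This is a subbundle of the trivial bundle $\hf_a^2$. It is killed by $\partial^1$ and contains the image of $\partial^0$. By \eqref{eq:coh}, the map $\partial^0:\hf_a\to\mathcal T_a$ is an isomorphism at the generic point of $S$. The two bundles therefore have the same rank, and the locus where $\partial^0$ is not injective is locally cut out by one determinant.

By \eqref{eq:coh}, this locus is $\{z:\chi^z_\alpha=1\}$. If $\chi_\alpha$ is ramified, the locus misses $S_L$. By \eqref{eq:ram} it meets $S_k$ in a non-empty proper closed subset. It then has codimension at least two, contradicting Krull's principal ideal theorem.
\end{proof}

Theorems \ref{thm:suff} and \ref{thm:nec} together prove Theorem \ref{thm:main}.

\begin{remark}
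Condition (ii) does not follow from the other two. Take $G=\mathrm{PGL}_2$ and $l=2$, with $\psi$ trivial on $J$ and on $\SL_2$, with $\Phi=1$ and with $\sigma=\mathrm{diag}(1,-1)$. Then $A=T\times\{\sigma\}$ is stable under the Weyl group, but $\chi_\alpha$ is ramified.
\end{remark}

\section{Explicit forms of the criterion}

\subsection{Unipotent components and considerateness}

\begin{proof}[Proof of Theorem \ref{thm:unip}]
Here $H=G$, $T_0=T$ and $A=S\Phi\times\{1\}$. Conditions (i) and (ii) hold. If (iii) holds, then Lemma \ref{lem:refl} and $\lambda\neq0$ force $\Pi=\Pi_1$, so $S=Z$. When $S=Z$, condition (iii) says that $w\bar t_\psi=\bar t_\psi$ implies $wt_\psi=t_\psi$. This proves part 1.

For discrete $\psi$, the irreducible set $G\cdot(Z\Phi\times\ker(\Ad\Phi-q))$ of Weil-Deligne representations has closure $X_\psi$. So $Wt_\psi$ determines $X_\psi$. The component maps to the section $t_\psi$ of $(T/Z)/W$ and contains $Z\Phi\times\{1\}$. Hence two discrete components meet exactly when their elements $\bar t_\psi$ are conjugate.

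Now $X_C$ is smooth if and only if its components are smooth and disjoint. The parameter over $C$ with $\psi(W_F)=1$ is discrete if and only if $C$ is distinguished, and in that case every parameter over $C$ is discrete. Part 2 follows.

For part 3 we may assume $d<\infty$. Let $t=t_\psi$, with $\psi$ discrete. We show that $\bar t$ determines $t$, using Kac coordinates. Let $\Sigma$ be the set of roots $\beta$ with $\beta(\bar t)=q^{\deg\beta}$ for some $\deg\beta\in\{0,1\}$. Choose a homomorphism $x:\Z\Sigma\to\Z$ with $\beta(\bar t)=q^{x(\beta)}$. Consider the affine roots $\beta+nd$, for $\beta\in\Pi\cap\Z\Sigma$ and $n\in\Z$, and choose an alcove whose closure contains $x$.

In each irreducible factor, the simple affine roots take non-negative integer values $x_i$ at $x$. They satisfy $\sum m_ix_i=d$, where the sum of the marks $m_i$ is the Coxeter number of the factor. That number is at most $h<d$, so some $x_i$ is at least $2$. Hence the simple affine roots with $x_i\leq1$ have linearly independent gradients. Each $\beta\in\Sigma$ is the gradient of an affine root with value $\deg\beta$ at $x$, and this affine root involves only those simple affine roots. So $\deg$ extends to a linear form.

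The roots occurring in $N$ lie in $\Sigma$ and have degree $1$. They span $X^*(T/Z)_\Q$, because $\psi$ is discrete. So the linear form is $\lambda/2$, and $\bar t$ determines $\lambda$.

The element $t\lambda(\sqrt q)^{-1}$ is killed by the roots occurring in $N$. Its order therefore divides the index of connection of the subsystem they generate. The prime factors of this index are at most $h<d<l$. So $t\lambda(\sqrt q)^{-1}$ has order prime to $l$, and it is determined by its reduction.
\end{proof}

For the rest of this section we take $\Oc=\bar{\Z}_l$.

\begin{corollary}\label{cor:reg}
In the setting of Theorem \ref{thm:unip}, let $C$ be the regular orbit. Then $X_C$ is smooth if and only if $d>h$, or $d=h$ and $G$ has type $\mathsf G_2$, $\mathsf F_4$ or $\mathsf E_8$.
\end{corollary}
\begin{proof}
The $t_\psi$ are the elements on which every simple root takes the value $q$. If $d<h$, the reflection in a root of height $d$ fixes $\bar t_\psi$ but not $t_\psi$. If $d\geq h$, then $l>h$, so reduction is injective on the centre of $G/Z$. The criterion is then that the image of $\bar t_\psi$ in the adjoint torus has trivial stabiliser. For $d=h$ this image has all Kac coordinates equal to $1$. Its stabiliser is then isomorphic to the fundamental group of the adjoint group, which is trivial only in the three listed types. The case $d>h$ is Theorem \ref{thm:unip}(3).
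\end{proof}

\begin{corollary}
Let $G$ be $\Sp_{2n}$, or $\SO_n$ with $n\geq5$. Let $C$ be the distinguished orbit with partition $a_1>a_2>\cdots$, where $a_2=0$ if there is only one part.
\begin{enumerate}
\item Suppose that $d$ is odd, or that $G$ is orthogonal and there are at most two parts. Then $X_C$ is smooth if and only if $d\geq a_1$.
\item In all other cases, $X_C$ is smooth if and only if $d>a_1+a_2$.
\end{enumerate}
\end{corollary}
\begin{proof}
If $l=2$ then $d=1$, and $X_C$ is singular by Lemma \ref{lem:refl}(a) applied to a root occurring in $N$. So let $l$ be odd. Put $[a]=\{q^{(a-1)/2},q^{(a-3)/2},\dots,q^{(1-a)/2}\}$. The set in Theorem \ref{thm:unip}(2) consists of the elements of $T$ whose multiset of eigenvalues is $\bigcup_i\epsilon_i[a_i]$. Here $\epsilon_i=\pm1$, with $\prod\epsilon_i=1$ in the orthogonal case. Reduction is injective on this set if and only if:
\begin{enumerate}[(a)]
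\item distinct eigenvalues within each multiset stay distinct;
\item distinct multisets stay distinct.
\end{enumerate}
Condition (a) requires $d\geq a_1$, which we now assume. If $d$ is odd, then $-1\notin\langle\bar q\rangle$. Reduction is then injective on $[a_1]\cup-[a_1]$, and both conditions hold.

Let $d$ be even. The reductions of $[a]$ and $-[b]$ are arcs with opposite centres in a cycle of length $d$. In the orthogonal case with at most two parts, all the signs agree and $d>a_1$. So both conditions hold.

In the other cases $\epsilon_1$ and $\epsilon_2$ can be chosen freely. If $d<a_1+a_2$, the arcs $[a_1]$ and $-[a_2]$ overlap, and (a) fails. If $d=a_1+a_2$, they tile the cycle, as do $-[a_1]$ and $[a_2]$, and (b) fails. If $d>a_1+a_2$, they are separated by a gap on each side, so (a) holds. The support then contains exactly one of the arcs $\pm[a_1]$, which determines $\epsilon_1$. The remaining signs are determined because reduction is injective on $[a_2]\cup-[a_2]$.
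\end{proof}

\begin{example}
Let $G=\Sp_4$. Let $\psi$ be the sum of two copies of the standard representation of $\SL_2$, on which $\Fr$ acts by $1$ and $-1$. This parameter is discrete, and $\Phi$ has eigenvalues $\pm q^{\pm1/2}$. So $X_\psi$ is smooth exactly when $d\geq3$. Its orbit $(2,2)$ is not distinguished. The list of smooth components at the end of \cite[Section 3.3]{Fun} must therefore be enlarged, even for considerate $q$.
\end{example}

\begin{example}
Let $C$ be the subregular orbit of $\mathsf G_2$. There are three components. On $t_\psi$ the long simple root takes the value $q$, and the short one takes a value $\zeta$ of order $1$, $2$ or $3$. The positive roots take the values $\zeta$, $\zeta^jq$ for $0\leq j\leq3$, and $\zeta^3q^2$. Stabilisers in $W$ are generated by reflections, as $G$ is simply connected. So the three components are singular exactly when $d$ lies in $\{1,2\}$, $\{1,2,4\}$ and $\{1,2,3\}$ respectively.

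For $d=5$, the elements $\bar t_\psi^{\,5}$ have different orders, so the components are disjoint. For $d=6$, the last two elements $\bar t_\psi$ are regular of order $6$, hence conjugate. Thus $X_C$ is smooth if and only if $d=5$ or $d\geq7$. In particular smoothness is not monotone in $d$, and the bound $d\geq4$ suggested by the remark in \cite[Section 3.2]{Fun} is not sufficient.
\end{example}

\subsection{General linear groups}

\begin{corollary}
Let $\LG=\GL_n$ and $\psi=\bigoplus_i\rho_i\boxtimes\mathrm{Sym}^{m_i-1}$, with each $\rho_i$ irreducible. Then $X_\psi$ is smooth over $\bar{\Z}_l$ if and only if the following hold.
\begin{enumerate}
\item Every $\bar\rho_i$ is irreducible.
\item If $i\neq j$ and $\bar\rho_i$ is an unramified twist of $\bar\rho_j$, then $\rho_i$ is an unramified twist of $\rho_j$ and $m_i=m_j=1$.
\item If $m_i\geq2$, then $\bar\rho_i\not\cong\bar\rho_i\otimes\bar\omega^e$ for $1\leq e\leq m_i$.
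\end{enumerate}
\end{corollary}
\begin{proof}
The $i$th block of $r$ is a sum of $m_i$ successive $\omega$-twists of an unramified twist of $\rho_i$. The torus $T_0$ acts by a scalar on each summand, and $S$ acts by a scalar on each block. So (i) says that each $\rho_i|_J$ is multiplicity free.

The group $W_F/J$ is an extension of $\Z$ by a pro-$l$ group. By Clifford theory, an irreducible representation of $W_F$ over $k$ is multiplicity free on $J$, and its restriction to $J$ determines it up to unramified twist. Conversely, if $\rho_i|_J$ is multiplicity free, then $\bar\rho_i$ is irreducible, since $W_F$ permutes its $J$-constituents transitively. So (i) is equivalent to 1, which we now assume.

Roots of $H$ join isomorphic $J$-constituents of different summands. The root character is unramified exactly when the two summands are unramified twists of each other. The roots in $\Pi_2$ are those joining different blocks. So (ii) and (iii) imply 2, by Lemma \ref{lem:refl}(a). Conversely, 2 implies (ii).

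Assume 1 and 2. An element $w$ such that $wA$ meets $A$ permutes the summands, preserving their restrictions to $J$. Such permutations of the blocks with $m_i=1$ preserve $A$. Each other block is permuted within itself, and a non-trivial permutation of it moves $\lambda$, hence moves $A$.

Let $o_i$ be the least $e>0$ with $\bar\rho_i\cong\bar\rho_i\otimes\bar\omega^e$. For a permutation $w$ of the $i$th block, $wA$ meets $A$ exactly when $w(j)-j$ is constant modulo $o_i$ for $1\leq j\leq m_i$. A non-trivial such permutation exists if and only if $o_i\leq m_i$. So (iii) is equivalent to 3.
\end{proof}

For a single block, the sufficiency of these conditions is essentially the result of \cite[Section 2.4.5]{CHT}.

\section{Weil-Deligne representations over a field}

In this section $k$ is any algebraically closed field of characteristic different from $2$, and $q\in k^\times$ is arbitrary. Let $G$ be a connected reductive $k$-group with simple adjoint group and maximal central torus $Z$. For semisimple $t\in G$, put $M_t=\{g\in G:gtg^{-1}\in Zt\}$.

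\begin{theorem}\label{thm:field}
Apart from $G\times\{0\}$, the smooth irreducible components of $S_{G,k}$ are exactly the varieties $G\cdot(Zt\times V)$, where $t$ is semisimple and $V\subseteq\ker(\Ad(t)-q)$ is an $M_t$-stable linear subspace of nilpotent elements with $\dim V=\dim M_t/Z$.
\end{theorem}
\begin{proof}
There are finitely many nilpotent orbits \cite[Section 2.8]{Jan}. As in Proposition \ref{prop:comp}, the components are therefore the closures of the sets $G\cdot(D\Phi\times\{N\})$, where $D=Z_G(N)^\circ_{\rm red}$. All have dimension $\dim G$. A variety as in the statement is a vector bundle over the smooth closed variety $G\cdot Zt$, and has dimension $\dim G$. So it is a smooth component.

Conversely, let $X$ be a smooth component with $N\neq0$. Scaling the monodromy preserves $X$. The fixed locus $X_0$ is the closure of $G\cdot D\Phi$ in $G$, and it is smooth by (F3).

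Choose $\Phi$ in its coset so that it normalises a Borel pair of $D$. Let $S$ be the largest $\Phi$-fixed subtorus of the torus in this pair, and let $t$ be the semisimple part of $\Phi$. By (F2), the semisimple part of each element of $D\Phi$ is conjugate into $St$. Choose a maximal torus $T\supseteq St$ of $G$. The image of $St$ in $T/W$ is closed, so $X_0^T=X_0\cap T=W\cdot St$.

By (F3) this variety is smooth, so distinct translates of $St$ are disjoint. If a root $\alpha$ is non-trivial on $S$, its reflection fixes a point of $St$. The reflection then preserves $S$, so $\alpha^\vee\in X_*(S)$. Thus the roots non-trivial on $S$ are orthogonal to the others, and $S$ is $Z$ or $T$. Since $S$ fixes $N\neq0$, we have $S=Z$.

The tangent space $T_tX_0$ is a $Z_G(t)$-submodule of $\Lie(G)$ whose zero weight space is $\Lie(Z)$. It contains no root vector $e_\alpha$ with $\alpha(t)=1$. Otherwise it would contain $[e_\alpha,e_{-\alpha}]$, which is not central as $2\neq0$. Hence $\dim X_0\leq\dim G\cdot Zt$, and so $X_0=G\cdot Zt$.

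The group $G\times Z$ acts transitively on $X_0$. So the fibre $V$ of $X\to X_0$ over $t$ is an $M_t$-stable cone of dimension $\dim G-\dim X_0=\dim M_t/Z$. Its span lies in the weight one part of $T_{(t,0)}X$ for the scaling action. That part has the same dimension as $V$, because $X$ is smooth. So $V$ is linear.
\end{proof}

\begin{example}
Let $G$ have type $\mathsf G_2$, let $l>6$ and let $d=4$. Let $t$ be the element on which both simple roots take the value $q$. Then $\dim M_t=4$. The space $V=\ker(\Ad(t)-q)$ is spanned by root vectors of heights $1,1,5,-3$, so $\dim V=4$. Its elements are nilpotent, because the basic invariants have degrees $2$ and $6$, and $q^2=q^6=-1$. So the reduced regular component of $S_{G,\bar{\mathbb F}_l}$ is smooth. The regular component over $\bar{\Z}_l$ is not, by Corollary \ref{cor:reg}. Outside the considerate range, the problems over $\bar{\mathbb F}_l$ and over $\bar{\Z}_l$ therefore have different answers.
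\end{example}

\end{document}
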